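\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}

\begin{document}

\title{A product theorem for perfect 1-factorisations of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\geq5$ be an integer for which $K_{k,k}$ has a perfect 1-factorisation. We prove that $K_{kp,kp}$ then has a perfect 1-factorisation for every sufficiently large prime $p$. Equivalently, there is a row-Hamiltonian Latin square of order $kp$. The only infinite families of orders known previously were $p$, $2p-1$ and $p^2$. We obtain infinitely many further families, among them $qp$ for each fixed prime $q\geq5$.
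\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Background and main results}

Let $X$ be a graph. A \emph{1-factorisation} of $X$ is a partition of its edges into perfect matchings, and it is \emph{perfect} if any two of the matchings together form a Hamilton cycle. Rosa's survey \cite{Ros} gives an account of the subject.

Kotzig \cite{Kot} conjectured in 1963 that every complete graph of even order has a perfect 1-factorisation. The bipartite counterpart, due to Wanless \cite{Wan99}, asserts that $K_{n,n}$ has one for every odd $n$. Both conjectures are open. The rows of a Latin square of order $n$, viewed as matchings between columns and symbols, form a 1-factorisation of $K_{n,n}$, and the square is called \emph{row-Hamiltonian} if this factorisation is perfect. Such squares are exactly those without proper Latin subrectangles, and their order is odd or equal to $2$ \cite{Wan99}. They are known to exist for the following orders, where $p$ is an odd prime.
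\begin{enumerate}
\item The orders $p$ and $2p-1$. These come from the perfect 1-factorisations of $K_{p+1}$ and $K_{2p}$ \cite{Kot,And}, since one of $K_{n+1}$ yields one of $K_{n,n}$ \cite{Lau}.
\item The orders $p^2$, by a 2002 construction of Bryant, Maenhaut and Wanless \cite{BMW02}.
\item Finitely many sporadic orders, mostly found by computer; see \cite{Ros} and, for a recent addition, \cite{Mac}.
\end{enumerate}
The later infinite families of \cite{BMW06,AW} have prime order, so the list of infinite families of orders has not grown since 2002 (see also \cite{GS}). In another direction, Cheng and Sgueglia \cite{CS} showed that for even $n$, some 1-factorisation of $K_n$ contains $n-o(n)$ matchings any two of which form a Hamilton cycle.

A natural problem is to build perfect 1-factorisations from smaller ones by multiplying orders. The direct product of Latin squares cannot do this, because it has many subsquares. Our main result solves the problem when the second factor is a large prime.

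\begin{theorem}\label{main}
Let $k\geq5$, and suppose that $K_{k,k}$ has a perfect 1-factorisation. Then there is a number $p_0(k)$ such that $K_{kp,kp}$ has a perfect 1-factorisation for every prime $p\geq p_0(k)$.
\end{theorem}

This does not prove Wanless's conjecture in full. The next two corollaries indicate how far it extends the set of known orders.

\begin{corollary}\label{cor1}
Let $k\geq5$ have the form $q$, $2q-1$ or $q^2$ with $q$ an odd prime. Then there are row-Hamiltonian Latin squares of order $kp$ for all large primes $p$. More generally, there is one of order $kp_1\cdots p_m$ whenever each prime $p_j$ is large enough in terms of $kp_1\cdots p_{j-1}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} repeatedly, starting from the orders listed above.
\end{proof}

The previously known orders account for at most $(\frac32+o(1))x/\log x$ integers up to $x$. They form a vanishing proportion of those now available.

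\begin{corollary}\label{cor2}
Let $R(x)$ be the number of $n\leq x$ for which $K_{n,n}$ has a perfect 1-factorisation. Then $R(x)/(x/\log x)\to\infty$ as $x\to\infty$.
\end{corollary}

\begin{proof}
For each finite set $Q$ of primes greater than $3$, Corollary \ref{cor1} and the prime number theorem give $R(x)\geq(\sum_{q\in Q}1/q-o(1))x/\log x$. The sum is unbounded as $Q$ grows.
\end{proof}

\subsection{Notation and conventions}\label{notation}

From now on, $k\geq5$ is odd, $L$ is a row-Hamiltonian Latin square of order $k$, and $p$ is a prime that is large in terms of $k$. Implied constants depend only on $k$, and \emph{few} means at most $(\log p)^{O(1)}$. For $x\in\IF_p$, let $\|x\|$ be the least absolute value of an integer representing $x$. Maps are composed from right to left. We put
\[
K=((k+1)!)^2,\qquad \ell=p/\log^5p,\qquad \ell'=p/\log^{10}p.
\]

Let $H$ be a disjoint union of directed cycles. A \emph{point} of $H$ is a vertex or the midpoint of an edge; we identify an edge with its midpoint. To \emph{rewire} $H$ by a permutation $\pi$ of a set of points means that a traveller who reaches such a point $x$ \emph{jumps} to $\pi(x)$ and continues along $H$ from there. The resulting cycles consist alternately of jumps and \emph{segments}, the arcs between consecutive points of the set. The way the segments are assembled depends only on $\pi$ and on the cyclic order of the points.

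For two rows $r,s$ of a Latin square, we direct the $r$-edges from columns to symbols and the $s$-edges from symbols to columns. The cycles of $r\cup s$ correspond to those of the permutation $s^{-1}r$. Replacing $r,s$ by $r\pi,s\pi'$ is a rewiring: the $r$-edge at a column $c$ jumps to the $r$-edge at $\pi(c)$, and the $s$-edge at $c$ jumps to the $s$-edge at $\pi'^{-1}(c)$. Since $\pi'^{-1}s^{-1}r\pi$ is conjugate to $s^{-1}r\pi\pi'^{-1}$, we get the same number of cycles by rewiring at the columns themselves by $\pi\pi'^{-1}$.

\subsection{Overview of the paper}

In Section \ref{sec2} we define Latin squares of order $kp$ whose rows fall into $k$ classes, so that two rows of the same class always form a Hamilton cycle. Each class carries a freely chosen permutation of certain columns. The closest earlier construction is that of \cite{BMW02}, which also modifies a product table by shifts along one fibre and by trades across the fibres. Our trades are cycle switches in the sense of \cite{Wan04}.

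Section \ref{sec3} describes the cycles formed by rows of different classes and finds a small set of columns meeting all of them. Section \ref{sec4} introduces column permutations that merge three prescribed cycles for selected pairs of rows. These are set aside in advance and used when needed, as in the absorbing method \cite{RRS}. In Section \ref{sec5} we place them at random and prove Theorem \ref{main}. Section \ref{sec6} discusses the limits of the method.

\section{A family of Latin squares of order $kp$}\label{sec2}

Index the rows of $L$ by $1,\ldots,k$ and its columns by a set $J$. Choose distinct $M,W,Y,Z\in J$ and put
\[
\alpha_M=2,\qquad\alpha_W=-k,\qquad\alpha_j=1\quad(j\neq M,W),
\]
so that $\sum_j\alpha_j=0$. Choose distinct elements $\delta_j\in\IF_p$ for $j\in J\setminus\{M\}$.

The columns of the new square are the pairs $(x,j)\in\IF_p\times J$, and $\IF_p\times\{j\}$ is the \emph{fibre} $j$. When the fibre is clear we write $x$ for $(x,j)$. The fibres other than $M$ and $W$ are called \emph{stationary}. In a stationary fibre $j$ we put $V_j=(\delta_j,j)$ and call the other columns \emph{free}.

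For $1\leq i\leq k$ and $a\in\IF_p$, define
\[
f_{i,a}(x,j)=(x+\alpha_ja,\,L(i,j)).
\]
Let $\tau_a$ be the product of the $k-1$ disjoint transpositions that interchange
\[
(\delta_j-a,\,M)\quad\text{and}\quad(\delta_j+(1-\alpha_j)a,\,j)\qquad(j\neq M).
\]
Let $\varphi_1,\ldots,\varphi_k$ be any permutations of the columns that preserve each fibre and move only free columns. The rows of \emph{class} $i$ are
\[
\sigma_{i,a}=f_{i,a}\tau_a\varphi_i\qquad(a\in\IF_p).
\]

\begin{proposition}\label{family}
For every choice of the $\varphi_i$, the following hold.
\begin{enumerate}
\item The $\sigma_{i,a}$ are the rows of a Latin square.
\item Two distinct rows of the same class form a Hamilton cycle.
\item The graphs $\sigma_{i,a}\cup\sigma_{i',a'}$ and $\sigma_{i,0}\cup\sigma_{i',a'-a}$ are isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), the $f_{i,a}$ form a Latin square because each $\alpha_j$ is nonzero in $\IF_p$. In the rows $f_{1,a},\ldots,f_{k,a}$, the two columns of the $j$-th transposition of $\tau_a$ contain the same $k$ symbols, namely those with first coordinate $\delta_j+a$. Hence the $f_{i,a}\tau_a$ form a Latin square. In its rows of class $i$, every free column of fibre $j$ contains the symbols $\IF_p\times\{L(i,j)\}$, so applying $\varphi_i$ preserves the Latin property.

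For (2), we may ignore the common factor $\varphi_i$. Let $r=f_{i,a}$, $s=f_{i,a'}$ and $d=a'-a\neq0$. Then $r\cup s$ has one cycle of length $2p$ for each fibre. For $j\neq M$, the permutations $\tau_a,\tau_{a'}$ cut one $r$-edge and one $s$-edge of the cycle of fibre $j$. This leaves a path between two columns (possibly a single vertex) and a path between two symbols. The two paths are attached to the corresponding cut edges of the cycle of fibre $M$, and they have the effect of rewiring that cycle by the transposition of these two edges.

Give each edge of the cycle of fibre $M$ the value $(x+y)/2$, where $x,y$ are the first coordinates of its ends. The value decreases by $d$ from each edge to the next, so distinct edges of equal value are antipodal. The two cut edges belonging to $j$ both have value $\delta_j$. We are therefore rewiring a cycle by $k-1$ antipodal transpositions. If the $2k-2$ segments are numbered consecutively, segment $m$ is followed by segment $m+k$. As $\gcd(k,2k-2)=1$, there is just one cycle.

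For (3), apply $(x,j)\mapsto(x+(1-\alpha_j)a,j)$ to the columns and add $a$ to the first coordinate of each symbol. This fixes the stationary fibres pointwise and carries $\sigma_{i,b}$ to $\sigma_{i,b+a}$ for all $i,b$.
\end{proof}

\section{Cycles formed by rows of different classes}\label{sec3}

A \emph{pair} will mean a pair $i>i'$ of classes. For such a pair put $\gamma=i-i'$. By Proposition \ref{family}(3), we need only consider the rows $r=\sigma_{i,0}$ and $s=\sigma_{i',d}$. We write $d=\gamma t$ and call $t\in\IF_p$ the \emph{time}. Every condition imposed below is imposed for all $\binom k2$ pairs.

Call the expressions
\[
\frac{\delta_j-\delta_l}{w}\quad\text{and}\quad\delta_m+e\,\frac{\delta_j-\delta_l}{w}\qquad(e,w\in\IZ,\ |e|\leq k+1,\ 0<|w|\leq k+1)
\]
and their values \emph{simple}. We choose the $\delta_j$ so that two simple expressions which differ as linear forms have values $x,x'$ with $\|x-x'\|=\Omega(p)$. There are $O(1)$ conditions, so a random choice works if the implied constant is small.

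Since $L$ is row-Hamiltonian, a traveller on $f_{i,0}\cup f_{i',d}$ visits all $k$ fibres in a fixed cyclic order. The first coordinate decreases by $\alpha_jd$ on entering fibre $j$. Let $v_j$ be the sum of the $\alpha_m$ over the fibres met after $Z$, up to and including $j$. Then $v_Z=0$, so the graph consists of $p$ cycles of length $2k$, the \emph{strands}. The column $(x,j)$ lies on the strand through $(x+v_jd,Z)$.

Give the $r$-edges at fibre $j$ the \emph{level} $v_j$ and the $s$-edges at fibre $j$ the level $v_j+1-\alpha_j$. Along a strand, the level rises by $1$ at each symbol and at the column in $M$, falls by $k+1$ at the column in $W$, and is unchanged at the other columns. Thus the levels are $k+2$ consecutive integers. Two edges have the same level exactly when they are at the same fibre and, if that fibre is $M$ or $W$, belong to the same row. Level $0$ occurs only at $Z$.

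\begin{lemma}\label{flat}
Suppose that $\varphi_i=\varphi_{i'}=\mathrm{id}$, and let $\Gamma$ be a cycle of $r\cup s$ containing no free column of $Y$. Then $d$ and the first coordinates of all columns of $\Gamma$ are simple, and $\Gamma$ contains a free column.
\end{lemma}

\begin{proof}
The graph $r\cup s$ is obtained by rewiring the strands. Say that the edges cut by the $j$-th transpositions of $\tau_0$ and $\tau_d$ have \emph{label} $j$. Jumps preserve labels, and an edge of label $j$ and level $v$ lies on the strand through $(\delta_j+vd,Z)$. Hence a segment from label $j$ to label $l$ whose gain in level is $w$ satisfies
\begin{equation}\label{gain}
\delta_j-\delta_l=wd.
\end{equation}
The cycle $\Gamma$ has a jump, since an uncut strand contains a free column of $Y$. Each jump has an end at $M$. The segment at that end has nonzero gain, for otherwise it would run round a whole strand and contain a free column of $Y$. So $d$ is simple by \eqref{gain}, and so are the coordinates of the columns of $\Gamma$.

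If $d=0$, then $\tau_d=\tau_0$ preserves the column set of each strand. The columns of $\Gamma$ are then those of one strand, and at least $k-3$ of them are free.

Now let $d\neq0$, and suppose that $\Gamma$ has no free column. By \eqref{gain} and the choice of the $\delta_j$, there are labels $j\neq l$ and an integer $w>0$ such that every segment of $\Gamma$ of nonzero gain leads from $j$ to $l$ with gain $w$, or from $l$ to $j$ with gain $-w$. Both kinds occur because $\Gamma$ is closed. Both edges at each $V_m$ are cut, so such a segment contains at most one column of $M$, at most one of $W$, and no others. If it avoids $W$, its gain lies between $1$ and $3$. If it meets $W$, its gain is at most $4-(k+1)$. Therefore $k-3\leq w\leq3$, which leaves only $k=5$ and $w\in\{2,3\}$.

In that case a segment of gain $-w$ has $6-w\geq3$ rises, so it meets $M$ as well as $W$. Interchanging the two rows if necessary, we may assume that $m,M,W,m'$ are consecutive fibres, where $m\neq m'$ are stationary. This segment ends at $W$ or $m'$, so $j\in\{W,m'\}$. A segment of gain $w\geq2$ meets $M$, and it cannot start at $m$ because $j\neq m$. It therefore starts at $M$ and ends at $W$, giving $w=2$ and $l=W$. But then a segment of gain $-w$ has four rises and starts at $m$, giving $l=m$, a contradiction.
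\end{proof}

Let $T$ add $1$ to the first coordinate of each column of $Y$ and fix the other columns, and put
\[
H_t=f_{i,0}T^i\cup f_{i',\gamma t}T^{i'}.
\]
The corresponding permutation of the columns lies in the wreath product $\IF_p\wr\mathrm{Sym}(J)$. It induces a $k$-cycle on $J$, and its forward cycle product (the first return map to a fibre) is translation by $\gamma\neq0$. By P\'olya's description of cycles in wreath products (see \cite[Lemma 4.4]{BW}), it is a $kp$-cycle. So $H_t$ is a Hamilton cycle.

Give each edge length $1/(2k)$, and identify $H_t$ with $\IR/p\IZ$ so that $(x,Z)$ has position $x/\gamma$, the quotient being taken in $\IF_p$. All distances refer to this circle. The column $(x,j)$ has position
\[
x/\gamma+v_jt+c_j,
\]
with $c_j$ independent of $x$ and $t$. In particular, columns $x,x'$ of one fibre are at distance $\|(x-x')/\gamma\|\geq\|x-x'\|/k$. A point whose position has the form $c+vt$ with $v\in\IZ$ is said to have \emph{speed} $v$. All speeds below are levels.

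\begin{lemma}\label{hit}
Let $x,y$ be points of different speeds, and let $j\in J$. There is a set of $O(\log p)$ columns of fibre $j$ that meets the arc from $x$ to $y$ at every time when this arc contains a column of fibre $j$.
\end{lemma}

\begin{proof}
Measure positions from $(0,j)$, so that the columns of fibre $j$ sit at fixed integers. Write $x=a+et$ and $y=a'+(e+w)t$, where $w\neq0$. If the arc has length $h$, then $wt\equiv h+a-a'\pmod p$. The arc is therefore $[P+ch,\,P+(c+1)h]$, where $c=e/w$ and $P$ is one of $|w|$ numbers independent of $t$.

The interval $[ch,(c+1)h]$ has a subinterval of length $h/3$ whose elements have absolute value between $h/6$ and $(|c|+1)h$. If $\varepsilon>0$ is a small constant and $h$ exceeds a large constant, this subinterval contains some $\pm(1+\varepsilon)^n$ together with its neighbourhood of radius $1$. So it suffices to take the columns within distance $O(1)$ of the points $P$ and $P\pm(1+\varepsilon)^n$, where $1\leq(1+\varepsilon)^n\leq(|c|+1)p$.
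\end{proof}

We define the $\varphi_i$ in three stages, the last of which is in Section \ref{sec5}. In the first stage, $\varphi_i=T^i\circ(V_Y\ \ T^{-i}V_Y)$, which fixes $V_Y$. Then $r\cup s$ is a rewiring of $H_t$ at $O(1)$ edges. We call these the \emph{basic points}. The speed of each is its level.

Two points are \emph{near} if their distance is at most $\ell$. The columns $\delta_Z,\ldots,\delta_Z+k-1$ of $Z$ are the \emph{anchors}. Put
\[
G=\{(x,Z):\|x-\delta_Z\|\leq\ell/10\}.
\]
The set $G$ occupies $\gamma$ arcs of length at most $\ell/5$, at mutual distance $\Omega(p)$. Each column of $G$ is within distance $\ell/10+k$ of an anchor, and every column of $Z$ within distance $\ell/(10k)$ of $V_Z$ lies in $G$. Choose a column $u$ of $Z$ with the following property, which excludes only $O(\ell)$ columns.
\begin{itemize}
\item[(U)] The distance from $u$ to each anchor exceeds $2\ell$. At no time is a basic point near $u$ while a basic point of nonzero speed is near an anchor.
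\end{itemize}

Next we choose $O(\log p)$ free columns outside $Z$, called \emph{sites}. They serve all pairs and all times, and they comprise the following.
\begin{itemize}
\item[(S1)] The columns $T^{-i}V_Y$ for $1\leq i\leq k$, and enough columns of $Y$ to meet every first-stage segment that contains a free column of $Y$.
\item[(S2)] One free column from each first-stage cycle that has no free column in $Y$ or $Z$.
\item[(S3)] Enough columns of $Y$ that, whenever a basic point is within distance $\ell/(200k^2)$ of $u$, there are sites on both sides of $V_Z$ within distance $\ell/(20k)$ of it.
\end{itemize}
For (S1), Lemma \ref{hit} deals with segments whose ends have different speeds. An arc between two basic points at $Y$ contains the same columns of $Y$ at all times. Any other segment with ends of equal speed is a single column $V_j$ or has length $\Omega(p)$. The cycles in (S2) do not depend on the $\varphi_i$, so by Lemma \ref{flat} there are $O(1)$ of them, each has a free column, and the chosen sites are simple. The times in (S3) form $O(1)$ intervals, during each of which a column of $Y$ moves by at most $\ell/(80k)$. Two sites per interval suffice.

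In the second stage, we choose for each site $z$ and class $i$ a free column $z_i$ in the fibre of $z$, called a \emph{partner}, and put
\[
\varphi_i=T^i\circ(V_Y\ \ T^{-i}V_Y)\circ\prod_z(z\ \ z_i).
\]
The partners will be distinct from each other and from the sites. Then $\sigma_{i,a}=f_{i,a}T^i\pi$, where the nontrivial cycles of $\pi$ are:
\begin{itemize}
\item the transpositions of $\tau_a$ with $j\neq Y$;
\item the transpositions $(z\ z_i)$ with $z\neq T^{-i}V_Y$;
\item the $4$-cycle $(V_Y\ \ (\delta_Y-a,M)\ \ z\ \ z_i)$ with $z=T^{-i}V_Y$.
\end{itemize}
So $r\cup s$ is a rewiring of $H_t$ at $O(\log p)$ edges, the \emph{marked points}. Their speeds are their levels, and the jumps between them do not depend on $t$.

An \emph{encounter} is a set of two near points of different speeds, taken from the marked points, the anchors and $u$. We require the following.
\begin{itemize}
\item[(P1)] If $c$ is a partner and $c'$ is another partner, a site or $V_j$ in the same fibre, then $\|c-c'\|>2k\ell$.
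\item[(P2)] If, at some time, a marked point at a partner belongs to an encounter, then it belongs to every encounter at that time.
\end{itemize}
Independent uniformly random partners satisfy both conditions with probability $1-o(1)$. This is clear for (P1). For (P2), fix a marked point $c$ at a partner, a point $y$ of another speed, and two points $x,x'\neq c$ of different speeds. Expose all partners except that of $c$. The times when $x$ is near $x'$ form $O(1)$ intervals of length $O(\ell)$, so $c$ is near $y$ at one of them with probability $O(\ell/p)$. There are $O(\log^4p)$ such quadruples.

Call a marked point \emph{solitary} if it is at $M$, at $W$ or at a partner. The following facts are immediate from the cycles of $\pi$, from (P1) and from the choice of the $\delta_j$.
\begin{itemize}
\item[(F1)] A solitary point has nonzero speed and is not near any other marked point of the same speed. The only marked points of speed $0$ are the two edges at $V_Z$.
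\item[(F2)] Every jump has a solitary end. It has an end at a partner or two basic ends.
\item[(F3)] If two distinct points are joined by jumps to the same solitary point, then they are edges of the same row, at columns where both edges are marked. Hence no segment joins them.
\end{itemize}

\begin{proposition}\label{targets}
For each pair there is a set of few columns of $Z$ outside $G$, the \emph{targets} of the pair, such that:
\begin{enumerate}
\item every arc of length $\ell'/10$ that avoids $G$ contains a target;
\item at every time, every second-stage cycle of $r\cup s$ contains a target.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with few columns satisfying (1). Every arc of length at least $\ell/2$ then contains one of them. For any two marked points of different speeds, add the columns outside $G$ given by Lemma \ref{hit} with $j=Z$.

Let $\Gamma$ be a cycle. If no jump of $\Gamma$ has an end at a partner, then $\Gamma$ is a first-stage cycle containing no site. By (S1), (S2) and Lemma \ref{flat}, it contains a free column of $Z$ with simple coordinate. There are $O(1)$ such columns, all outside $G$, and we add them.

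Now suppose that $\Gamma$ has a jump between a point $c$ at a partner and a point $z$, necessarily of the same speed. We may assume that all segments of $\Gamma$ are shorter than $\ell/2$. By (F1), $c$ belongs to an encounter, so by (P2), $z$ does not. The segment at $z$ that adjoins this jump thus has another end $z'$ of the same speed as $z$, and it avoids $G$. The point $z'$ is not solitary, so the adjoining jump joins it to a solitary point $c'$. By (F3), $c'\neq c$.

The two ends of the adjoining segment at $c'$ form an encounter, so by (P2) its other end is $c$. In particular, $c$ and $c'$ have different speeds. Also by (P2), $c'$ is not near an anchor, so this segment avoids $G$. If it contains a column of $Z$, then it contains a target.

Otherwise $c$ and $c'$ are within distance $1$. Two marked points of different speeds are this close at only few times, and at each time there are few cycles. The segment between $z$ and $z'$ is not a single column: that column would be a site, and $c,c'$ would be at two of its partners and have equal speeds. So this segment passes through all fibres, and it contains a column of $Z$ outside $G$. We add one such column for each of these cycles.
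\end{proof}

\section{Locks and keys}\label{sec4}

For the pair under consideration, put $\kappa=K/\gamma$. The column $(x+K,j)$ lies at distance $\kappa$ ahead of $(x,j)$ on $H_t$. Columns spaced by small multiples of $K$ therefore appear in the same order for every pair.

\begin{definition}\label{lockdef}
Let $z_0,z_1,z_2,b_1,b_2$ be columns of $Z$. For $h=1,2$ put
\[
A_h=b_h,\qquad B_h=b_h+10K,\qquad C_h=b_h+11K,\qquad D_h=b_h+21K,
\]
and call the arc from $A_h$ to $D_h$ \emph{part} $h$. Assume that the two parts are disjoint and that $z_0,z_1,z_2$ are distinct and lie outside them. The \emph{lock} at $(b_1,b_2)$ with targets $z_0,z_1,z_2$ is the $11$-cycle
\[
(z_0\ A_1\ D_1\ z_1\ C_1\ B_2\ B_1\ A_2\ D_2\ z_2\ C_2).
\]
\end{definition}

We shall apply locks to rearrangements of $H_t$ in which the four columns of a part may occur in the order $A_h,C_h,B_h,D_h$. Such a part is \emph{flipped}. A lock is \emph{open} if both of its parts are flipped.

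\begin{lemma}\label{lock}
After rewiring by a lock, a traveller arriving at $A_h$ skips part $h$. The two parts are distributed among three routes, entered at $z_0,z_1,z_2$. If the lock is not open, each route returns to the target at which it was entered. If the lock is open, the exits of the three routes are permuted cyclically.
\end{lemma}

\begin{proof}
The table lists the arcs of each route and its exit. Each line uses all six arcs of the two parts.
\[
\begin{array}{l|l|l|l}
\text{flipped}&\text{from }z_0&\text{from }z_1&\text{from }z_2\\\hline
\text{none}&A_1B_1,A_2B_2,B_1C_1,B_2C_2;\,z_0&C_1D_1;\,z_1&C_2D_2;\,z_2\\
1&A_1C_1,B_2C_2;\,z_0&C_1B_1,A_2B_2,B_1D_1;\,z_1&C_2D_2;\,z_2\\
2&A_1B_1,A_2C_2;\,z_0&C_1D_1;\,z_1&C_2B_2,B_1C_1,B_2D_2;\,z_2\\
\text{both}&A_1C_1,B_2D_2;\,z_2&C_1B_1,A_2C_2;\,z_0&C_2B_2,B_1D_1;\,z_1
\end{array}
\]
\end{proof}

We may multiply locks whose parts are disjoint and contain no targets, even if they share targets. The routes entered at a common target are then followed in the order in which the factors are applied. If no lock is open, the product cuts out all the parts and inserts a \emph{detour} at each target, so a Hamilton cycle remains a Hamilton cycle.

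Suppose that a further rewiring, at points outside the parts of a given lock, leaves its three routes on three different cycles. Opening the lock then merges these cycles. Given $2m+1$ cycles and targets $z_0,\ldots,z_{2m}$, one on each, we call the triples $(z_0,z_{2j-1},z_{2j})$ for $1\leq j\leq m$ a \emph{merging list}. Provided that each of these targets has its whole detour on its cycle, opening one lock for each triple produces a single cycle. Doing so for only some of the triples merges some of the cycles.

\begin{definition}\label{keydef}
The \emph{key} at a column $y$ of $Y$ is the permutation $(y\ \ y+2K)(y+K\ \ y+3K)$ of $Y$.
\end{definition}

Rewiring $H_t$ by this key interchanges the arc from $y$ to $y+K$ with the arc from $y+2K$ to $y+3K$. The result is a Hamilton cycle on which every point has moved by at most $2\kappa$. Part $h$ of a lock is flipped exactly when $B_h$ lies on the arc from $y$ to $y+2K$.

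The \emph{pulse} for a given lock, pair and time $t_0$ consists of two keys, at $y_1$ and $y_2$. They are placed so that, on $H_{t_0}$, the column $B_1$ is the first column of $Z$ after $y_1$, and $B_2$ is the last column of $Z$ before $y_2+2K$. Thus
\begin{equation}\label{keypos}
y_h=b_h-v_Y\gamma t_0+O(1).
\end{equation}
Since $0<|v_Y|\leq k+1$, the number $q=30\kappa/v_Y$ is a nonzero integer.

\begin{lemma}\label{pulse}
The pulse at time $t_0$ for the lock at $(b_1,b_2)$ flips, with its first and second key respectively, the first and second part of the lock at $(b_1+30Kn,\,b_2+30Kn)$ at exactly one time, namely $t_0+qn$.
\end{lemma}

\begin{proof}
Put $e=30\kappa n-v_Y(t-t_0)\in\IF_p$. At time $t$, the first key flips the first part exactly when $e\in\{0,\ldots,2\kappa-1\}$. The second key flips the second part exactly when $-e\in\{0,\ldots,2\kappa-1\}$. Both hold exactly when $e=0$.
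\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

Every lock that we use will belong to a pair. To \emph{install} a pulse for the pair $(i,i')$ is to give its first key to class $i$ and its second key to class $i'$. Let $\mu_i$ be the product of the locks belonging to pairs with larger class $i$, and let $\nu_i$ be the product of the keys given to class $i$. In the third stage, we replace $\varphi_i$ by $\varphi_i\lambda_i$, where
\[
\lambda_i=\mu_i\mu_{i-1}\cdots\mu_1\nu_i.
\]
The installed keys will have disjoint supports. By Subsection \ref{notation}, the effect on the pair $(i,i')$ is to rewire the second-stage system by
\begin{equation}\label{third}
\lambda_i\lambda_{i'}^{-1}=\mu_i\cdots\mu_{i'+1}\nu_i\nu_{i'}.
\end{equation}
This product contains all locks of the pair and possibly some others. It contains both keys of a pulse only if the pulse is for this pair.

The number of cycles of $r\cup s$ is odd at the second and third stages. Indeed, $H_t$ corresponds to a cycle of odd length $kp$, the permutations $\pi$ of the two rows have the same cycle type, and locks and keys are even. So $s^{-1}r$ is an even permutation of an odd number of points.

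\subsection{Placing the locks}

Choose a prime $N\in[\sqrt p,2\sqrt p]$ that divides none of the integers $cp+e$ with $1\leq c\leq K$ and $|e|\leq\log p$. This is possible because each of these integers has at most two prime factors in that range. For each pair, colour the times with few colours so that distinct times of equal colour satisfy
\begin{equation}\label{spacing}
\|v_Y\gamma(t-t')\|>\log p.
\end{equation}
By the choice of $N$, inequality \eqref{spacing} also holds for integer multiples $t,t'$ of $N$ with $0<|t-t'|<p$.

A \emph{contact time} of a pair is a time at which two points of different speeds, taken from its marked points and the targets of all pairs, are within distance $10K$. There are few contact times. The other times form few intervals, which we regard as intervals of integers in $[0,2p]$. On each interval the cyclic order of the marked points and targets is constant. By Proposition \ref{targets} we may fix one merging list for the second-stage cycles throughout the interval.

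We group the locks into \emph{devices}. Each device belongs to a pair and has three targets of that pair, two \emph{bases} $b_1,b_2$, and a \emph{grade} in $\IZ/5\IZ$.
\begin{itemize}
\item For each interval and each triple of its merging list, there is a \emph{long} device of grade $0$. It consists of the locks at $(b_1+30Kn,\,b_2+30Kn)$ for $0\leq n<N$.
\item For each ordered triple of distinct targets of the pair, each colour and each grade, there are three \emph{short} devices. Each consists of the single lock at $(b_1,b_2)$.
\end{itemize}
There are few devices. A pulse of a device means a pulse for its lock at $(b_1,b_2)$.

Put $\rho=100K\sqrt p$. For any pair, a time is \emph{dirty} for a base $b$ (of a device of any pair) if a marked point is within distance $\rho$ of $b$. A time that is dirty for no base is \emph{clean}. We take the bases from
\[
U=\{u+Kn:0\leq n\leq\ell/\log p\},
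\]
all of whose elements are within distance $o(\ell)$ of $u$. We require that, at every time dirty for $b$:
\begin{itemize}
\item[(D1)] marked points of different speeds are more than $\ell'$ apart;
\item[(D2)] marked points of nonzero speed are more than $\ell'$ from the three targets of the device of $b$.
\end{itemize}
These conditions exclude $O(\ell'\log^3p)=o(|U|)$ values of $b$. Choose the bases independently and uniformly from the remaining values.

For each pair we define few \emph{blocks} of times. Each contact time gives the block of all times within $30KN$ of it. Each base $b$ and marked point $x$ of nonzero speed give a \emph{block of $b$}: it consists of all times within $30KN$ of a time when $x$ is within distance $\rho$ of $b$. The following pulses are \emph{admissible}.
\begin{itemize}
\item For a long device: the pulses at those multiples $t_0$ of $N$ for which all the times $t_0+qn$, $0\leq n<N$, lie in its interval.
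\item For a short device of grade $g$: the pulses at those times of its colour that lie in the block of a contact time, or in a block of the base $b_h$ of a device of grade $g-h$, where $h\in\{1,2\}$.
\end{itemize}

Two distinct keys \emph{clash} if their positions can be named $y,y'$ so that one of the following holds:
\begin{itemize}
\item $\|y-y'\|\leq100kK$;
\item $\|y-y'-(b_2-b_1)\|\leq100kK$ for some device, and the keys at $y'$ and $y$ are not the first and second key of one pulse of that device.
\end{itemize}

\begin{lemma}\label{random}
With probability $1-o(1)$, the following hold for all pairs.
\begin{enumerate}
\item The bases are more than $2\rho$ from each other and from all targets. No time is dirty for two bases.
\item No two keys of admissible long pulses clash, and no two keys of admissible short pulses clash.
\item For any time and any three short devices of a pair, one of the three has a pulse at that time whose keys clash with no key of an admissible long pulse.
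\item No key of an admissible pulse is within distance $100K$ of $V_Y$, or of a site or partner in $Y$. At a contact time, no such key is within distance $100K$ of a marked point or target.
\item Suppose that a short pulse is admissible by virtue of a block of a base. Then at no dirty time is one of its keys within distance $2\rho$ of a marked point, a target, or either base of the device for which that time is dirty.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $m$ linearly independent linear forms in the bases, and for each a fixed set of $O(\sqrt p)$ elements, the probability that every form lies in its set is at most $p^{-m/2+o(1)}$. This follows by conditioning on all but $m$ suitably chosen bases. With $m=1$, a union bound over few events gives (1).

Call a set \emph{thin} if it lies in $\{a+n/K:|n|=O(\sqrt p)\}\subseteq\IF_p$ for some $a$ independent of the bases. Differences of thin sets are thin. If $t$ lies in the block given by $b$ and a point of speed $v$, then $\gamma t-b/v$ lies in a thin set. By \eqref{keypos}, the $h$-th keys of the pulses of a short device $E$ at the times of one block lie in
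\begin{equation}\label{form}
b_h(E)+cb+S,
\end{equation}
with $S$ thin. Here $c=-v_Y/v\neq0$ for a block of $b$, and $c=0$ for the block of a contact time. The keys of admissible pulses of a long device have the form \eqref{form} with $c=0$ and $S=\{Nn+e:|n|=O(\sqrt p),\ |e|=O(1)\}$. The difference of two such sets also has $O(\sqrt p)$ elements.

For (2), a clash therefore forces one of few forms
\[
F=b_h(E)+cb-b_{h'}(E')-c'b'-\epsilon\bigl(b_2(E'')-b_1(E'')\bigr),\qquad\epsilon\in\{0,1\},
\]
into a fixed set of size $O(\sqrt p)$. We need only consider the cases where $F$ is identically zero. By the rule on grades, $b$ is not a base of $E$, and $b'$ is not a base of $E'$. Moreover, it cannot be that $b$ is a base of $E'$ and $b'$ a base of $E$, since no sum of two elements of $\{1,2\}$ is divisible by $5$. So if $E\neq E'$, the coefficients of the two bases of one of these devices add up to $\pm1$, and $F\neq0$.

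Let $E=E'$. If $h=h'$ and $\epsilon=1$, then $F=0$ requires $b,b'$ to be the two bases of $E''$, which the rule on grades forbids. The remaining possibilities are $h=h'$ with $\epsilon=0$, and $(h,h')=(2,1)$ with $\epsilon=1$ and $E''=E$. In both, a clash would involve pulses of $E$ at distinct times $t,t'$ with $\|v_Y\gamma(t-t')\|=O(1)$, contrary to \eqref{spacing}.

For (3), fix the time. A clash between the pulse of $E$ and a pulse of a long device $E'$ forces a form
\[
b_h(E)-b_{h'}(E')+\epsilon\bigl(b_2(E'')-b_1(E'')\bigr),\qquad\epsilon\in\{0,\pm1\},
\]
into a fixed set of size $O(\sqrt p)$. In this form the coefficients of the bases of $E$ add up to $1$, and those of any other short device add up to $0$. Forms arising from three different short devices are thus independent. The union bound over all times gives $p\cdot p^{-3/2+o(1)}=o(1)$.

Statement (4) forbids few fixed positions, and the linear part of \eqref{form} is nonzero. The positions forbidden in (5) are covered by few thin sets, each translated by a linear form in the bases of a single device. The linear part of \eqref{form} then involves two different devices, so the difference of the two forms is nonzero.
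\end{proof}

Fix bases as in Lemma \ref{random}. All locks and all keys of admissible pulses move only free columns, so Proposition \ref{family} continues to apply.

\subsection{The effect of the installed pulses}

Suppose that a set of admissible pulses without clashes has been installed, and fix a pair and a time. We perform the rewirings in the following order: first the keys in \eqref{third}, then the locks, then the jumps between marked points.

The keys act on disjoint arcs, so they can change the order of two points only if these are within distance $4\kappa$. They do not change the order of two marked points, or of a marked point and a target. For points of different speeds this follows from Lemma \ref{random}(4) and the definition of contact times. Marked points at $Y$ are not moved, by the same statement. Two other marked points of equal speed are far apart, by (P1) and the choice of the $\delta_j$, unless they are the two edges at one column, in which case they move together. Finally, $V_Z$ is far from all targets.

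The only possible changes of order are therefore flips of parts, changes among targets, and, at dirty times, changes between marked points and columns of locks.

If a lock is open, the two keys that flip its parts satisfy $\|y-y'-(b_2-b_1)\|\leq2K$. As there are no clashes, they form one pulse of its device. Hence the open locks are exactly those prescribed by Lemma \ref{pulse} for the installed pulses of the pair.

At a clean time, no part contains a marked point. If no lock is open, the cycles then correspond to the second-stage cycles, and each target lies with its whole detour on the same cycle as before. Open locks act on these cycles as in Lemma \ref{lock}. At a dirty time, marked points may be carried into detours, and we need the following lemma.

\begin{lemma}\label{dirty}
Suppose that the time is dirty and no lock is open. Then every cycle contains a target of the pair whose detour has no marked point.
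\end{lemma}

\begin{proof}
Let $b$ be the base for which the time is dirty. Call a marked point \emph{displaced} if it lies in a part that has been cut out. Displaced points come from within distance $\rho$ of $b$, so they have a common speed by (D1). They now lie in the detours at the three targets of the device of $b$. Distances below refer to original positions on $H_t$.

Suppose that the cycle $\Gamma$ violates the lemma. Let $y$ be a marked point of nonzero speed that is not near an anchor. On each side of $y$ there is a target of the pair within distance $\ell'/10$, and by (D2) no detour this close to $y$ has a marked point. Together with (D1), this gives:
\begin{itemize}
\item[$(*)$] If $y$ is an undisplaced end of a segment of $\Gamma$, or if a segment of $\Gamma$ passes the place from which $y$ was cut out, then the ends of that segment are distinct, have the same speed as $y$, and are within distance $\ell'/2$ of $y$.
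\end{itemize}

If $\Gamma$ contains no displaced point and passes no place from which one was cut out, then it corresponds to a second-stage cycle. It then contains a target and its whole detour by Proposition \ref{targets}, a contradiction. Displaced points are not near anchors, by (U). Using $(*)$, we conclude that $\Gamma$ has a jump with an end $x$ that is within distance $\ell'$ of $b$ and has the same speed as the displaced points. In particular, $x$ is within distance $o(\ell)$ of $u$. Conditions (U) and (P2) now give:
\begin{itemize}
\item[$(**)$] A marked point $x'$ of nonzero speed is not near an anchor if $x$ or $x'$ is at a partner, or if both are basic.
\end{itemize}
This applies if $x'$ is joined to $x$ by a jump, by (F2). It also applies if $x$ and $x'$ are both solitary. Let $y$ be the other end of the jump at $x$.

Suppose that $x$ is not solitary. Then $y$ is solitary, and by (F1) it is not displaced. By $(**)$ and $(*)$, another marked point of the same speed is near $y$, contradicting (F1).

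So $x$ is solitary, and by (F1) no other point is displaced. By $(**)$, $(*)$ and (F1), $x$ is the only solitary point on $\Gamma$. Let $y'$ be the other end of the segment at $y$ that adjoins our jump. We claim that $y'\neq x,y$. If $y$ has nonzero speed, this follows from $(**)$, $(*)$ and (F1). Otherwise $y$ is an edge at $V_Z$ and $x$ is basic. By (S3), the segment ends within distance $\ell/(20k)$ of $V_Z$. It thus reaches no target and stays far from $u$, which proves the claim.

Now $y'$ is not solitary, so by (F2) the adjoining jump joins it to $x$. This contradicts (F3).
\end{proof}

\subsection{Choosing the pulses}

\begin{proof}[Proof of Theorem \ref{main}]
We install pulses in three rounds, each of which treats all pairs.

In the first round, install every admissible long pulse for which all the times $t_0+qn$, $0\leq n<N$, are clean. Since $N$ is coprime to $q$, each integer $t$ has a unique expression $t_0+qn$ with $N\mid t_0$ and $0\leq n<N$. So at a clean time, the open locks belong to distinct triples of the merging list for that time, and they merely merge second-stage cycles. No lock is open at a contact time or a dirty time. If $t$ lies in no block, then all times within $|q|N\leq30KN$ of $t$ are clean and lie in the same interval. One lock is then open for each triple of the merging list, and $r\cup s$ is a Hamilton cycle.

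In the second round, consider each clean time $t$ that lies in a block. The number of cycles is odd, and each is a union of second-stage cycles, so Proposition \ref{targets} provides a merging list. For each of its triples there are three short devices with those targets whose pulses at $t$ are admissible. Install one of these pulses, chosen according to Lemma \ref{random}(3). By Lemma \ref{random}(2), no clash arises. Each new pulse opens one lock, for one pair and at one time. After this round, $r\cup s$ is a Hamilton cycle at every clean time.

In the third round, consider each dirty time $t$. No lock is open at $t$ so far. Apply Lemma \ref{dirty} to the system as it stands after the second round. This gives a merging list of targets whose detours have no marked points. For each triple, install a short pulse at $t$ as before, using the grade that is admissible for the blocks of the base for which $t$ is dirty. Again no clash arises, and the clean times remain Hamiltonian.

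By Lemma \ref{random}(5), at a dirty time the keys of the third round move no marked point, no target, and no column of a lock in the device for which the time is dirty. Their only effect is to flip parts of other locks, and these parts contain no marked points. By Lemma \ref{lock}, such flips change the connections between the segments only by opening the locks that we selected. Those locks merge all the cycles into one.

Thus $r\cup s$ is a Hamilton cycle for every pair and every time. By Proposition \ref{family}, the rows $\sigma_{i,a}$ form a row-Hamiltonian Latin square of order $kp$.
\end{proof}

\section{Concluding remarks}\label{sec6}

The number $p_0(k)$ can be computed from the proof, but it is very large, and no small open order is decided. The orders $3p$ are not covered, because the construction needs four distinct fibres $M,W,Y,Z$.

It would be interesting to remove the hypothesis on $K_{k,k}$ and so obtain the orders $kp$ for every odd $k$ and all large primes $p$. We used this hypothesis to ensure that every strand meets every fibre, so that the single relation $\sum_j\alpha_j=0$ closes all strands and the locks in $Z$ can reach every cycle.

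The argument does not apply to Kotzig's conjecture for complete graphs. The freedom in the $\varphi_i$ comes from a symmetry of order $p$ that fixes many columns but no row and no symbol. An automorphism of a 1-factorisation of a complete graph that fixes two vertices must fix the factor joining them, so no symmetry of this kind is available there.

\end{document}
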